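# Graviton threshold and finite quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura proposed that the graviton propagator vanishes for $-p^2>2P_{\rm Planck}^2$ and that this makes gravity ultraviolet finite. We show that deleting these momenta leaves the short-distance singularity intact. We also show that an analytic propagator can vanish above a threshold only as the mean of its boundary values on a square-root cut. We then construct generally covariant four-dimensional theories with such a propagator and prove that their Euclidean perturbation series is ultraviolet finite at every loop order, without counterterms. Graviton exchange has no pole other than the massless one, and the Kerr metric is an exact solution. The proof covers a large class of nonlocal actions and controls the higher-loop subdivergences left open in recent work on ghost-free gravity.

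**Contents**

1. Introduction
2. Thought experiment of graviton exchange
3. Finite gravity with a graviton threshold
4. Concluding remarks

## 1 Introduction

Einstein gravity, quantized as a theory of point-like gravitons, is nonrenormalizable [1]. Kimura [2] observed that an object of spin 2 satisfies the Kerr bound when its mass exceeds $M=\sqrt{2/G}$. He postulated that a virtual graviton with $-p^2>M^2$ is hidden behind a horizon, so that its propagator vanishes, and concluded that the theory is ultraviolet (UV) finite. That work gives no action and estimates no loop integral.

Does a generally covariant, UV-finite theory with this threshold exist? We prove three results.

1. Under standard analyticity assumptions, the threshold fixes both the prescription for the propagator and the type of its singularity (Theorem 1).
2. For a large class of covariant nonlocal actions, a single one-loop counterterm removes the divergences at all orders. A choice of three couplings makes this counterterm vanish (Theorem 2).
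3. This class contains finite theories whose graviton propagator is identically zero for $-p^2>M^2$. They approximate uniformly any continuous, nonnegative, decaying coupling with that threshold (Theorem 3).

Several ingredients come from earlier work. Lorentz-invariant bounds on $p^2$ are studied in [3]. Our gauge fixing and use of the Slavnov–Taylor identity follow Stelle [4]. Entire form factors of polynomial growth are due to Kuz'min [5] and Tomboulis [6], who also analysed the growth of their vertices. The cancellation of one-loop divergences by higher-curvature terms was suggested in [7] and developed by Modesto and Rachwał [8].

The mean of two boundary values is the average continuation that defines purely virtual particles [9]. Its use for fractional operators is discussed in [10, 11, 12], and [10, 11] argue for finiteness from power counting and an extension of the BPHZ scheme.

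Koshelev, Melichev and Rachwał [13] recently cancelled the one-loop logarithmic divergences of a ghost-free model, apart from topological and surface terms. They point out that the superficial degree of divergence does not exclude divergent subgraphs, and they leave the higher loops open. Theorem 2 treats these subgraphs directly, with vertex bounds that are uniform in all momenta.

A nonzero rational or meromorphic propagator, such as those of [4–8], cannot vanish on an interval. To our knowledge, no finite covariant theory realizing the threshold of [2] has been given before.

Section 2 determines what the threshold requires of a propagator. Section 3 gives the action, the proof of finiteness and the application to the threshold. Section 4 states the limits of the results.

We set $\hbar=c=1$, use signature $(-,+,+,+)$, and measure momenta in units of $M$. With $z=p^2$, the region above threshold is $z<-1$. Nothing below depends on the value of $GM^2$.

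## 2 Thought experiment of graviton exchange

### 2.1 Thought experiment

Write the exchange of one graviton between two conserved sources as

$$
\mathcal A=\frac{8\pi G}{z}\Big[\chi_2(z)\big(T'^{\mu\nu}T_{\mu\nu}-\tfrac13T'T\big)-\tfrac16\chi_0(z)\,T'T\Big].\tag{1}
$$

The functions $\chi_J$ are the gravitational couplings in the channels of spin $J$. Einstein gravity has $\chi_2=\chi_0=1$.

Let two massless scalars annihilate into a pair of another species, so that $z=-s$. In the centre-of-mass frame, $T_{0\mu}=0$ and $T_{ij}=\frac s2(\delta_{ij}-n_in_j)$, where $n$ is the beam direction. The tensor $T'$ has the same form with the outgoing direction. At scattering angle $\vartheta$,

$$
\mathcal A=\frac{4\pi Gs}{3}\big[\chi_0(-s)-\chi_2(-s)P_2(\cos\vartheta)\big].\tag{2}
$$

The hypothesis of [2] requires both partial waves to vanish for $s>1$.

The most direct way to arrange this is to multiply the Feynman propagator by a real cutoff $\chi(p^2)$, equal to 1 near the light cone, and to use the result in every line. Put $f=\chi(p^2)/(p^2-i0)$, so that $\operatorname{Im}f=\pi\delta(p^2)$. Average both endpoints of the propagator with a real test function of unit integral and width $\varepsilon$. This gives

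$$
\operatorname{Re}\int d^4p\,|\hat\varphi(\varepsilon p)|^2(-if)=\pi\int d^4p\,|\hat\varphi(\varepsilon p)|^2\delta(p^2)=\frac{C}{\varepsilon^2},\qquad C>0.\tag{3}
$$

The divergence at coincident points is thus independent of the cutoff. Additional positive spectral weight can only increase it. The insensitivity of on-shell quantities to such cutoffs is also noted in [3].

### 2.2 Implications for the propagator

Equation (3) shows that deleting momenta from Minkowski loop integrals does not give finiteness. We therefore define loops in Euclidean signature, as is usual for nonlocal theories, and reach timelike momenta by continuation. Let

$$
w(z)=\sqrt{1+z}
$$

be the principal branch, with cut $(-\infty,-1]$.

**Theorem 1.** *Let $\chi$ be holomorphic off this cut, real on $(-1,\infty)$, bounded near $-1$, and continuous up to each side of the open cut. Assume $\chi(0)=1$.*

*(a) If $t$ is real and $t\chi(z+i0)+(1-t)\chi(z-i0)=0$ for all $z<-1$, then $t=\frac12$.*

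*(b) The mean of the boundary values vanishes for all $z<-1$ if and only if $\chi/w$ is entire.*

*(c) If in addition $\chi/w$ has no zero except possibly at $-1$, then*

$$
\chi=w^{2l+1}e^{-H},
$$

*where $l\ge0$ is an integer and $H$ is a real entire function with $H(0)=0$. With the Feynman boundary value, the partial waves in (2) have positive absorptive parts above threshold exactly when $l$ is even for $J=2$ and odd for $J=0$.*

*Proof.* (a) The boundary values are complex conjugates. The hypothesis therefore gives $\operatorname{Re}\chi=0$ and $(2t-1)\operatorname{Im}\chi=0$ on the cut. If $t\neq\frac12$, both boundary values vanish. Morera's theorem then continues $\chi$ across the cut, and the identity theorem gives $\chi\equiv0$, a contradiction.

(b) Since $w$ changes sign across the cut, the mean vanishes exactly when $\chi/w$ has equal boundary values. In that case $\chi/w$ is holomorphic away from $-1$. It is $O(|1+z|^{-1/2})$ there, so the singularity is removable.

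(c) Dividing $\chi/w$ by a power $(1+z)^l$ leaves a zero-free real entire function equal to 1 at the origin. This function is $e^{-H}$. Since $w(-s-i0)=-i\sqrt{s-1}$, the sign of $\operatorname{Im}\chi(-s-i0)$ is $(-1)^{l+1}$. The last claim follows from (2). ∎

The simplest allowed couplings are

$$
\chi_2=w\,e^{-H_2},\qquad \chi_0=w^3e^{-H_0}.\tag{4}
$$

We keep the Feynman prescription at the massless pole and take the mean on the cut. The states on the cut are then purely virtual in the sense of [9]. This agrees with the requirement in [2] that black hole gravitons be undetectable.

## 3 Finite gravity with a graviton threshold

### 3.1 Proposed action

Call a pair $a_0,a_2$ *admissible* if both functions are smooth and positive on $[0,\infty)$, satisfy $a_J(0)=1$, and obey

$$
a_J(z)=Az^\lambda+O(z^{\lambda-3})\quad(z\to\infty),\qquad A>0,\quad\lambda\ge\tfrac92.\tag{5}
$$

The constants $A$ and $\lambda$ are common to both functions, and $\lambda$ need not be an integer. The $j$-th derivative of the error must be $O(z^{\lambda-3-j})$ for every $j$. We put $m=2\lambda+2$.

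With $\Delta=-\nabla^2$, the Euclidean action in $d$ dimensions is

$$
S=\frac1{16\pi G}\int d^dx\sqrt g\,\Big[-R+G_{\mu\nu}F(\Delta)R^{\mu\nu}+R\,B(\Delta)R+\frac A6\,R\,\mathcal O\,K(\Delta)R\Big]+S_\phi,\tag{6}
$$

where

$$
F=\frac{a_2-1}{z},\qquad B=\frac{d-2}{4(d-1)}\,\frac{a_2-a_0}{z},\qquad K=(1+z)^{\lambda-3},
$$

$$
\mathcal O=c_1R^2+c_2R_{\mu\nu}R^{\mu\nu}+c_3R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
$$

The term $S_\phi$ describes any number, possibly zero, of massless minimally coupled complex scalars.

**Vertices.** Write $g=\delta+h$ and $\Delta=\Delta_0+U(h)$, with $\Delta_0=-\partial^2$. We define a function of $\Delta$ by the Daleckii–Krein expansion [14],

$$
f(\Delta)=\sum_{r\ge0}f[k_0^2,\dots,k_r^2]\;\underbrace{U\cdots U}_{r}.\tag{7}
$$

The $k_i$ are the momenta before, between and after the insertions, and the bracket is a divided difference.

This definition is covariant. At fixed momenta, each Ward identity is a linear relation among finitely many values and derivatives of $f$. It holds for polynomials, and hence for every smooth $f$ by Hermite interpolation.

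**Propagator.** Let $\mathcal F_\mu=\partial^\nu h_{\mu\nu}-\frac12\partial_\mu h^\nu{}_\nu$. We add the gauge-fixing term $(32\pi G)^{-1}\int\mathcal F_\mu a_2(\Delta_0)\mathcal F_\mu$ and the ghost term $\int\bar c_\mu\mathcal F_\mu(\mathcal L_cg)$. With $\theta_{\mu\nu}=\delta_{\mu\nu}-p_\mu p_\nu/z$, the quadratic graviton action is

$$
\frac{z}{64\pi G}\,h\big[a_2(\mathbb 1-\tfrac12\delta\otimes\delta)+4zB\,\theta\otimes\theta\big]h.
$$

Inverting this rank-one perturbation gives

$$
D=\frac{32\pi G}{z}\Big[\chi_2\Big(\mathbb 1-\frac{\delta\otimes\delta}{d-2}\Big)+\frac{d-2}{d-1}(\chi_2-\chi_0)\,u\otimes u\Big],\tag{8}
$$

where $\chi_J=1/a_J$ and $u_{\mu\nu}=p_\mu p_\nu/z+\delta_{\mu\nu}/(d-2)$. At $d=4$, the amplitude $\frac14T'DT$ is (1).

**Meaning of finiteness.** We use dimensional regularization with its standard rules [15]. Integration is linear and translation invariant, it may be performed one loop at a time, and an integral that converges by power counting tends to its ordinary value as $d\to4$.

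To separate off infrared questions, we multiply every propagator by a smooth function of $q^2$ that vanishes near zero and equals 1 for $q^2\ge\mu^2$. Here $\mu>0$ is arbitrary. A theory is *UV finite* if all its one-particle irreducible (1PI) functions then have finite limits as $d\to4$, at every loop order.

**Theorem 2.** *Let $a_0,a_2$ be admissible.*

*(a) The pole of the one-loop effective action is*

$$
\Gamma_{\rm div}=\frac{1}{16\pi^2(4-d)}\int\!\sqrt g\,\Big[\big(b_1-3c_1-\tfrac12c_2-\tfrac13c_3\big)R^2+(b_2-c_2)R_{\mu\nu}^2+(b_3-c_3)R_{\mu\nu\rho\sigma}^2\Big].\tag{9}
$$

*The real numbers $b_i$ depend only on $\lambda$ and the number of scalars.*

*(b) For all $c_i$, the one-loop counterterm $-\Gamma_{\rm div}$ makes the theory UV finite to all orders.*

*(c) The action (6) is UV finite without counterterms when*

$$
c_3=b_3,\qquad c_2=b_2,\qquad c_1=\tfrac13b_1-\tfrac16b_2-\tfrac19b_3.\tag{10}
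$$

*Remark.* One may add to (6) any multiple of

$$
R_{\mu\nu\rho\sigma}F(\Delta)R^{\mu\nu\rho\sigma}-4R_{\mu\nu}F(\Delta)R^{\mu\nu}+RF(\Delta)R.
$$

This term does not change the propagator, and its vertices have the form (12) below. The proof applies unchanged, except that the $b_i$ also depend on the new coefficient.

For $a_0=a_2$ and $c_i=0$ this is the ghost-free action of [13], whose distinguished solution has $\lambda\approx7.46$. For smooth form factors obeying (5), part (b) shows that this action needs no counterterm beyond one loop.

### 3.2 Proof of finiteness

Write $\langle p\rangle=(1+p^2)^{1/2}$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on the graph, the action and $\mu$.

We first substitute $\bar c\to a_2(\Delta_0)\bar c$ and $\bar\phi\to a_2(\Delta_0)\bar\phi$. This only moves factors between lines and vertices. Afterwards every propagator is $O(\langle q\rangle^{-m})$. Each ghost or scalar vertex is a quadratic polynomial times $a_2(\bar p^{\,2})$, where $\bar p$ is the momentum of its barred leg.

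#### Step 1: vertex estimates

Let $S^\alpha$ be the class of smooth functions on $[0,\infty)$ with $|f^{(j)}(z)|\le C_j(1+z)^{\alpha-j}$ for all $j$.

**Lemma 1.** *If $f\in S^\alpha$, $\alpha\ge-1$, and $x_i=1+z_i\ge1$, then*

$$
|f[z_0,\dots,z_r]|\lesssim\frac{x_{\max}^{\alpha+1}}{x_0\cdots x_r}.\tag{11}
$$

*Only the bounds on $f,\dots,f^{(r)}$ in $[0,z_{\max}]$ enter the constant.*

*Proof.* If $x_{\max}\le2x_{\min}$, use $f[z_0,\dots,z_r]=f^{(r)}(\xi)/r!$. Otherwise, write the divided difference as the difference of those omitting the smallest and the largest node, divided by $x_{\max}-x_{\min}$. By induction on $r$, it is bounded by the right side of (11) times $(x_{\max}+x_{\min})/(x_{\max}-x_{\min})\le3$. ∎

**Lemma 2.** *(a) Every vertex satisfies, for all momenta,*

$$
|V(p_1,\dots,p_n)|\lesssim\langle p_{\max}\rangle^{m-2}\prod_j\langle p_j\rangle .
$$

*(b) Let $p$ be a list of "soft" momenta bounded by $P\ge1$. Suppose that two "hard" legs carry $k$ and $-k$ plus linear combinations of $p$, and that the other legs carry linear combinations of $p$. For $|k|\ge CP$, with $C$ large,*

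$$
V=\sum_{j=0}^4V_j(k;p)+O\big(|k|^{m-5}P^5\,\Pi\big).
$$

*Here $\Pi$ is the product of $\langle p_l\rangle$ over the soft legs. Each $V_j$ is a homogeneous polynomial of degree $j$ in $p$ and is homogeneous of degree $m-j$ in $k$. All $V_j$ vanish if a barred leg is soft.*

*Proof.* By (7), a nonlocal vertex is a finite sum of terms

$$
Q\cdot f[k_0^2,\dots,k_r^2],\tag{12}
$$

with $f\in S^\alpha$ and $Q$ a homogeneous polynomial of degree $2r+4+\ell$. The parameters are

$$
(\alpha,\ell)=(\lambda-1,\,0)\ \text{ for }F,B,\qquad(\alpha,\ell)=(\lambda-3,\,4)\ \text{ for }K.
$$

In both cases $2\alpha+4+\ell=m$. The polynomial $Q$ is a product of blocks, one for each insertion $U$ and one at each end of $f(\Delta)$. Each block is quadratic, except $R\mathcal O$, which has degree six.

(a) If finitely many vectors sum to zero, the two largest have comparable lengths. A quadratic polynomial in such vectors $v_i$ is therefore $O(\prod\langle v_i\rangle)$. Apply this to each block. Every $k_i$ borders two blocks, so

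$$
|Q|\lesssim\langle p_{\max}\rangle^{\ell}\prod_i(1+k_i^2)\prod_j\langle p_j\rangle.\tag{13}
$$

Together with (11), this proves (a) for the nonlocal vertices. The same observation proves it for the Einstein, ghost and scalar vertices.

(b) Each $k_i$ is either hard, of the form $\pm k+O(P)$, or soft, of size $O(P)$. Let $\pi_h(z)$ and $\pi_s(z)$ be the products of $z-k_i^2$ over the hard and soft nodes. The Lagrange formula for divided differences gives

$$
f[\text{all nodes}]=(f/\pi_s)[\text{hard nodes}]+(f/\pi_h)[\text{soft nodes}],\tag{14}
$$

where an empty bracket is zero.

Consider the second term. For $0\le z\lesssim P^2$, the function $f/\pi_h$ obeys the $S^\alpha$ bounds with the extra factor $\prod_{\rm hard}(1+k_i^2)^{-1}$. By (11) and (13), its contribution is at most a constant times

$$
P^{2\alpha+2}|k|^{\ell+2}\,\Pi=|k|^m(P/|k|)^{2\alpha+2}\,\Pi.
$$

Since $2\alpha+2\ge2\lambda-4\ge5$, this belongs to the remainder.

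In the first term of (14), replace $F$ by $Az^{\lambda-1}$ and $B$ by zero. By (5) and the mean value formula, the error in (12) is $O(|k|^{m-6})$.

For $f=K$, note that a hard node exists only if the two hard legs lie in different blocks. At least two curvatures in $R\mathcal O$ then contain only soft legs, so $Q=O(P^4|k|^{2r+4})$. Replacing $K$ by $z^{\lambda-3}$ therefore costs $O(P^4|k|^{m-6})$.

The expression that remains is homogeneous of degree $m$ in $(k,p)$ and smooth for $|p|\le|k|/C$. Taylor's theorem in $p$ gives the stated expansion.

Einstein vertices are $O(k^2)$ and belong to the remainder. A ghost or scalar vertex with a hard barred leg is expanded in the same way using (5). If the barred leg is soft, the vertex is $O(P^{m-2}k^2)$, which again belongs to the remainder. ∎

#### Step 2: one loop

By (5) and (8), a propagator has an expansion like that of Lemma 2(b), with $-m$ in place of $m$. A one-loop 1PI graph has equally many lines and vertices. For $|k|\ge CP$, its integrand is therefore

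$$
I(k;p)=\sum_{j=0}^4I_j(k;p)+O\big((P/|k|)^5\,\Pi\big).\tag{15}
$$

Here $\Pi$ runs over the external legs, and $I_j$ is a homogeneous polynomial of degree $j$ in $p$, homogeneous of degree $-j$ in $k$. Dimensional integration gives

$$
\int_{|k|>\rho}d^dk\,I_j=-\frac{\rho^{d-j}}{d-j}\int_{|k|=1}I_j.\tag{16}
$$

Only $j=4$ has a pole at $d=4$. Thus $\Gamma_{\rm div}$ is local, has exactly four derivatives, and is independent of $\mu$. At nonexceptional momenta, one-loop graphs need no infrared cutoff, so the Slavnov–Taylor identity applies to this pole.

A graph with external ghosts or scalars has an external barred leg, by charge conservation. It has no pole, by Lemma 2(b). Vertices with a BRST source have only one derivative and also belong to the remainder. Hence $\Gamma_{\rm div}$ depends on $h$ alone, and the one-loop Slavnov–Taylor identity [4] reduces to

$$
\int(\mathcal L_cg)_{\mu\nu}\,\frac{\delta\Gamma_{\rm div}}{\delta h_{\mu\nu}}=0.
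$$

It follows that $\Gamma_{\rm div}$ is a combination of the three invariants in (9). We keep all three and do not use the four-dimensional Gauss–Bonnet identity.

Define $b_i$ as the coefficients at $c_i=0$. Only the leading power in (5) enters $I_4$, and $A/G$ cancels between lines and vertices. The $b_i$ therefore have the dependence stated in the theorem.

We now compute the dependence on $c_i$. The quartic term in (6) has four curvatures, and each one without a hard leg supplies two powers of $p$. Its coefficients $V_0,\dots,V_3$ thus vanish. It can occur only once in $I_4$, with every other factor taken at $p=0$. In its coefficient $V_4$, one hard leg lies in the last $R$ and the other lies in a curvature of $R\mathcal O$.

Apart from the two soft curvatures, the background metric is then constant, and the remaining vertices sum to the leading propagator on that flat metric. Linearized curvatures are gauge invariant on a flat background. We may therefore choose coordinates with $g=\delta$ and use (8).

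At $d=4$, the two-point function of $\delta R=z\,\theta\cdot h$ is

$$
z^2\,\theta D\theta=-48\pi G\,z\chi_0\simeq-\frac{48\pi G}{A}\,z^{1-\lambda}.
$$

In the contraction of $\delta R_{\mu\nu\rho\sigma}$ with $\delta R$, angular averaging replaces $\delta R_{\mu\nu\rho\sigma}$ by $\frac1{12}(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})\delta R$. This turns $\delta(R\mathcal O)$ into $\mathcal O'\delta R$, where

$$
\mathcal O'=\mathcal O+\big(2c_1+\tfrac12c_2+\tfrac13c_3\big)R^2.
$$

The contribution to the effective action is

$$
-\frac12\int\!\sqrt g\,\mathcal O'\int_{|k|>\rho}\frac{d^dk}{(2\pi)^d}\frac1{k^4}
=-\frac1{16\pi^2(4-d)}\int\!\sqrt g\,\mathcal O'+\text{finite}.
$$

This proves part (a).

#### Step 3: isolating the one-loop subgraphs

Choose a smooth function $0\le\eta\le1$ with $\eta(t)=0$ for $t\le1$ and $\eta(t)=1$ for $t\ge2$. For each pair of legs of a vertex, put

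$$
\eta_{ij}=\eta(p_i^2/\Sigma_{ij})\,\eta(p_j^2/\Sigma_{ij}),\qquad\Sigma_{ij}=1+\sum_{l\ne i,j}p_l^2.
$$

Split every vertex of the classical action as

$$
V=\sum_{i<j}\eta_{ij}V+\Big(1-\sum_{i<j}\eta_{ij}\Big)V.
$$

We say that $\eta_{ij}V$ is *marked* by the legs $i,j$, and that the last term is unmarked. The splitting has two properties.

- (i) On the support of $\eta_{ij}$, the legs $i,j$ are the two largest. Both are therefore comparable to $p_{\max}$.
- (ii) If two legs exceed 1 and all other legs by a sufficiently large factor, only the term marked by that pair survives, and its weight is 1.

A *ring* is a cycle in a marked graph such that each of its vertices is marked by its two legs in the cycle. A vertex has at most one marking, so distinct rings share no vertex.

Contract every ring to a point. For given external legs, let $W$ be the sum of all integrated rings plus the counterterm vertex from $-\Gamma_{\rm div}$. We regard $W$ as an unmarked vertex of one-loop order.

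The rings of a marked graph are uniquely determined and disjoint. As in a skeleton expansion, the perturbation series therefore equals the sum over **ring-free** graphs built from the split vertices and $W$, with the usual symmetry factors. Finitely many such graphs contribute to a given 1PI function at each order.

**Lemma 3.** *The vertex $W$ is regular at $d=4$, where it satisfies*

$$
|W(p_1,\dots,p_n)|\lesssim\langle p_{\max}\rangle^{9/2}\prod_j\langle p_j\rangle.
$$

*Proof.* Put $P=\langle p_{\max}\rangle$. By (i) and Lemma 2(a), a ring vertex is bounded by $\langle q\rangle^m$ times the factors $\langle p_j\rangle$ of its external legs, where $q$ is either adjacent ring momentum. The propagators cancel the factors $\langle q\rangle^m$. The region $|k|\le CP$ thus contributes $O(P^4\Pi)$.

For $|k|\ge CP$, all weights equal 1 by (ii). The sum of rings is then the ordinary one-loop integrand (15). Its remainder integrates to $O(P^4\Pi)$, and by (16) the terms $j<4$ contribute $O(P^4)$. The counterterm cancels the pole of the term $j=4$, leaving $O(P^4(1+\log P))$. ∎

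#### Step 4: ring-free graphs converge

We use a decomposition into momentum scales, as in [16]. Fix a ring-free graph with $E$ internal lines and bounded external momenta. Let $P_v$ be the largest momentum at the vertex $v$.

Absorb the leg factors of Lemmas 2(a) and 3 into the lines. Since $m-2=2\lambda$, the integrand is at most a constant times

$$
\prod_{\text{lines }e}\langle q_e\rangle^{-2\lambda}\prod_{\text{classical }v}\langle P_v\rangle^{2\lambda}\prod_{W\text{ vertices }v}\langle P_v\rangle^{9/2}.\tag{17}
$$

Divide the integration domain into sectors $2^{n_e}\le\langle q_e\rangle<2^{n_e+1}$, and put $N=\max_en_e$. For $1\le j\le N$, let $\gamma_j$ be the subgraph formed by the lines with $n_e\ge j$.

Choose a spanning tree greedily, in order of decreasing $n_e$, and use the other lines as loop momenta. The number of these lines in $\gamma_j$ equals its loop number $L(\gamma_j)$. The sector therefore has volume $O\big(\prod_j2^{4L(\gamma_j)}\big)$.

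By (17), the sector contributes at most a constant times $\prod_{j=1}^N2^{\omega(\gamma_j)}$, where $\omega$ is additive over connected components. Consider a component with $L$ loops, $n_I$ lines, and $n_V$ vertices of which $n_W$ are of type $W$. Using $n_I-n_V=L-1$, its exponent is

$$
\begin{aligned}
\omega&=4L-2\lambda n_I+2\lambda(n_V-n_W)+\tfrac92n_W\\
&=2\lambda-(2\lambda-4)L-\big(2\lambda-\tfrac92\big)n_W.
\end{aligned}\tag{18}
$$

Fix a large integer $b$, depending on the graph and on the bound for the external momenta. Call $j$ *regular* if $j>b$ and no $n_e$ lies within distance $b$ of $j$. At most $(2b+1)(E+1)$ values of $j$ are not regular, so these contribute a bounded factor.

For regular $j$, the momenta in $\gamma_j$ are much larger than 1 and than all other momenta. Momentum conservation then forbids a vertex of valence one in $\gamma_j$. Every component has $L\ge1$, and a component with $L=1$ is a cycle.

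If such a cycle had $n_W=0$, property (ii) would make the integrand vanish unless the cycle were a ring. The graph has no rings. Every contributing component therefore has either $L\ge2$, or $L=1$ and $n_W\ge1$. In these two cases (18) gives, respectively,

$$
\omega\le8-2\lambda\le-1,\qquad\omega\le\tfrac{17}2-2\lambda\le-\tfrac12.
$$

Each sector thus contributes $O(2^{-N/2})$. There are at most $(N+1)^E$ sectors with a given $N$, so the integral converges absolutely.

Every order of every 1PI function is now a finite sum of convergent integrals whose vertices are regular at $d=4$. This proves part (b). The choice (10) makes (9) vanish, which proves part (c). ∎

### 3.3 Implications for the black hole graviton

It remains to find admissible functions of the form (4). Following [5, 6], we use the entire function

$$
\operatorname{Ein}(x)=\int_0^x\frac{1-e^{-t}}{t}\,dt.
$$

Set

$$
H_J=\tfrac12\operatorname{Ein}\big(q_J(z)^2\big),\qquad q_2=z^5+\tfrac12z^4-\tfrac18z^3,\qquad q_0=z^6+\tfrac32z^5+\tfrac38z^4.\tag{19}
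$$

**Theorem 3.** *Take $a_2=e^{H_2}/w$ and $a_0=e^{H_0}/w^3$ in the action (6), with the couplings (10). This generally covariant theory has the following properties.*

*(a) It is UV finite at every loop order, without counterterms.*

*(b) With the mean prescription, the whole propagator (8) vanishes for $-p^2\ge M^2$, and so does the amplitude (2).*

*(c) The exchange amplitude (1) has no pole other than the massless one, where its residue is that of Einstein gravity. The spectral weight on the cut has the physical sign in both spin channels.*

*(d) Every Ricci-flat metric, including the Kerr metric, solves the vacuum field equations.*

*(e) Let $\varphi\ge0$ be continuous on $\mathbb R$, with $\varphi(0)=1$, $\varphi=0$ for $z\le-1$, and $\varphi(z)\to0$ as $z\to+\infty$. One can modify the $H_J$ so that the mean couplings $\bar\chi_0,\bar\chi_2$ are uniformly as close to $\varphi$ on $\mathbb R$ as desired. Properties (a)–(d) continue to hold, with the same $c_i$.*

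*Proof.* (a) For $x>0$,

$$
\operatorname{Ein}(x)=\gamma_E+\log x+\int_x^\infty e^{-t}\,\frac{dt}t .
$$

Hence $e^{H_J}=e^{\gamma_E/2}q_J$ as $z\to+\infty$, up to terms that decrease rapidly with all derivatives. The coefficients in (19) are the first three binomial coefficients of $(1+1/z)^{1/2}$ and $(1+1/z)^{3/2}$. Therefore

$$
a_J=e^{\gamma_E/2}z^{9/2}\big(1+O(z^{-3})\big),
$$

and this expansion may be differentiated. Both functions are positive on $[0,\infty)$ and equal 1 at zero. The pair is admissible with $\lambda=\frac92$, and Theorem 2 applies.

(b), (c) The propagator (8) is linear in $\chi_0,\chi_2$, with coefficients rational in $p$. These couplings have the form (4), so both statements follow from Theorem 1 and $\chi_J(0)=1$.

(d) Every gravitational term of (6) other than the Einstein term contains at least two factors of the Ricci tensor or its trace. Its first variation vanishes when $R_{\mu\nu}=0$.

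(e) The mean coupling $\bar\chi_J$ is continuous, vanishes for $z\le-1$, is positive for $z>-1$, and tends to zero at $+\infty$. Fix $0<\varepsilon<1$. Choose a continuous function $0\le\zeta\le1$, compactly supported in $(-1,\infty)$, that equals 1 wherever $\varphi\ge\varepsilon$ or $\bar\chi_J\ge\varepsilon$. The function

$$
(1-\zeta)\bar\chi_J+\zeta\max(\varphi,\varepsilon)
$$

lies within $\varepsilon$ of $\varphi$. It equals $\bar\chi_Je^\psi$ for a continuous, compactly supported $\psi$ with $\psi(0)=0$.

Functions $r(z)e^{-z^2}$, with $r$ a real polynomial, are uniformly dense in $C_0(\mathbb R)$. Since $\psi(0)=0$, we can approximate $\psi$ by such functions with $r(0)=0$. Now replace $H_J$ by $H_J-r(z)e^{-z^2}$. This gives the required approximation and preserves (4), (5) and the numbers $b_i$. ∎

In particular, the step coupling of [2] is a limit of the couplings of finite covariant theories, uniformly on compact sets that avoid the threshold. Each of these couplings is exactly zero above the threshold.

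## 4 Concluding remarks

The two properties proposed in [2], a graviton propagator that vanishes above $\sqrt2P_{\rm Planck}$ and UV finiteness, can hold together in a generally covariant theory of point-like gravitons. The first does not imply the second, as (3) shows. In our construction the square-root cut produces the threshold. Finiteness follows from the Euclidean decay $|p|^{-11}$ of the propagator and the three conditions (10).

The results have the following limits.

- Finiteness holds order by order, for Euclidean functions in dimensional regularization. We have not addressed the convergence of the series or the removal of the infrared cutoff.
- The numbers $b_i$ are defined by the one-loop angular integrals (16). The proof does not need their values, and we have not evaluated them.
- The vanishing above threshold concerns the free propagator and tree-level exchange between matter sources. The graviton vertices have the same cut, and we make no such claim for diagrams containing them or for the dressed propagator.
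- We have not proved Lorentzian unitarity at loop level. Cutting identities are discussed for entire form factors in [6] and for purely virtual fractional form factors in [12], but their extension to the products (4) needs a separate argument.
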